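% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\CenteredTagsOnSplits \NoRunningHeads
\def\per{\operatorname{per}}
\def\PER{\operatorname{PER}}
\def\EE{{\bold E}\,}

\topmatter
\title Permanents of diagonally dominant matrices and tensors in polynomial time \endtitle
\keywords permanent, tensor, diagonal dominance, deterministic algorithm, loop-erased walk \endkeywords
\abstract Fix $0<\lambda<1$ and consider $n\times n$ complex matrices in which the off-diagonal entries of each row have total absolute value at most $\lambda$ times that of the diagonal entry. We approximate the permanent of such a matrix within relative error $\epsilon$ deterministically, in time polynomial in the input size and $1/\epsilon$, and we do the same for tensors. Earlier algorithms were quasi-polynomial or randomized. We also show that $\lambda=1$ is a sharp threshold. For Hermitian matrices with positive diagonal, there is a fully polynomial randomized approximation scheme at $\lambda=1$, and approximation is NP-hard for every $\lambda>1$. For general complex matrices, approximation is \#P-hard for every $\lambda>1$, but not at $\lambda=1$, unless the polynomial hierarchy collapses.
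\endabstract
\subjclass 15A15, 05C65, 68W25, 68Q17 \endsubjclass
\endtopmatter

\document

\head 1. Introduction and main results \endhead

When a partition function has no zeros in a disc, its logarithm is approximated in a smaller disc by a Taylor polynomial of logarithmic degree. Computing that polynomial by enumeration takes quasi-polynomial time \cite{Ba16}, which can often be made polynomial if the underlying graph has bounded degree \cite{PR17}. Permanents of diagonally dominant matrices and tensors, treated by Barvinok in \cite{Ba19}, are a basic example. In this paper, we approximate them in deterministic polynomial time with no assumption of sparsity. We also show that the complexity of the problem changes exactly at the boundary of diagonal dominance.

\subhead (1.1) Permanents of matrices and tensors \endsubhead
Let $d\geq 2$ and let $A=\left(a_{i_1\ldots i_d}\right)$ be a $d$-dimensional $n\times\ldots\times n$ complex tensor. We write
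$$\PER A=\sum_{\sigma_2,\ldots,\sigma_d}\ \prod_{i=1}^n a_{i\sigma_2(i)\ldots\sigma_d(i)} \quad\text{and}\quad \|A\|=\max_i\sum_{i_2,\ldots,i_d}\left|a_{ii_2\ldots i_d}\right|,$$
where $\sigma_2,\ldots,\sigma_d$ range over the permutations of $V=\{1,\ldots,n\}$. For $d=2$ this is the permanent $\per A$ of a matrix. Let $I$ be the tensor with 1 in the positions $(i,\ldots,i)$ and 0 elsewhere. Dividing the rows of a matrix as in the abstract by their diagonal entries, we obtain $I+A$ with $\|A\|\leq\lambda$.

In algorithmic statements, the entries have rational real and imaginary parts, and $L\geq n$ is the bit size of the input. We say that $\widehat Z$ approximates $Z$ within relative error $\epsilon$ if $|\widehat Z-Z|\leq\epsilon|Z|$.

Barvinok \cite{Ba19} proved that $\PER(I+A)\ne0$ if $\|A\|<1$. For fixed $d$ and $\lambda<1$, he approximated $\PER(I+A)$ in $n^{O(\ln n-\ln\epsilon)}$ time whenever $\|A\|\leq\lambda$. Recently, Mann \cite{Ma26} found a randomized algorithm for $d=2$ that uses $O(n^2\epsilon^{-2})$ operations. He asked whether a deterministic polynomial time algorithm exists. Our main result provides one, in every dimension.

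\proclaim{(1.2) Theorem} Fix $d\geq2$ and $0<\lambda<1$. There is a deterministic algorithm which, given $0<\epsilon<1$ and a $d$-dimensional complex tensor $A$ with $\|A\|\leq\lambda$, approximates $\PER(I+A)$ within relative error $\epsilon$ in $(n/\epsilon)^{O_{d,\lambda}(1)}L^{O(1)}$ time.
\endproclaim

The Taylor coefficients that we need are sums over connected configurations of logarithmic size. We arrange these sums so that a partial configuration interacts with the rest only through the disjointness of small sets. After each stage of the computation, we keep polynomially many reweighted partial configurations that give almost the same answer to every disjointness test. This idea comes from the representative weight functions of Lokshtanov, Saurabh and Zehavi \cite{L+21}, and we prove the simple version that we need. In related recent work, Yin and Zhang \cite{YZ26} remove the degree restriction from deterministic counting in several models on graphs, and Yi \cite{Yi26} gives a deterministic polynomial time scheme for permanents of a class of dense non-negative matrices.

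The exponent in Theorem 1.2 is $O_d(1/(1-\lambda))$. With randomness, both $d$ and $\lambda$ can be part of the input.

\proclaim{(1.3) Theorem} There is a randomized algorithm which, given $0<\epsilon,\lambda<1$ and the list of non-zero entries of a complex tensor $A$ with $\|A\|\leq\lambda$, approximates $\PER(I+A)$ within relative error $\epsilon$ with probability at least $3/4$, in time polynomial in $L$, $1/\epsilon$ and $1/(1-\lambda)$.
\endproclaim

For $d=2$, this already follows from the estimates in \cite{Ma26}, so only the case $d\geq3$ is new.

\subhead (1.4) The boundary of diagonal dominance \endsubhead
The running times in \cite{Ba19}, \cite{Ma26} and the two theorems above all blow up as $\lambda\to1$. For Hermitian matrices, we can treat every $\lambda$.

\proclaim{(1.5) Theorem}
\roster
\item There is a randomized algorithm which, given $0<\epsilon<1$ and a Hermitian matrix $B$ with $b_{ii}\geq\sum_{j\ne i}|b_{ij}|$ for all $i$, approximates $\per B$ within relative error $\epsilon$ with probability at least $3/4$, in time polynomial in $L$ and $1/\epsilon$.
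\item For every fixed $\lambda>1$, it is NP-hard to approximate $\per(I+A)$ within a factor of $2$ for real symmetric positive semidefinite $A$ with $\|A\|\leq\lambda$.
\endroster
\endproclaim

Part (1) covers $B=I+A$ for all Hermitian $A$ with $\|A\|\leq1$, and the Laplacian of every graph with non-negative edge weights. Permanents of general positive semidefinite matrices are NP-hard to approximate by a theorem of Meiburg \cite{Me23}. On the other hand, there is a fully polynomial randomized scheme when the eigenvalues lie in $[1,2]$ \cite{Ba20}. The eigenvalues of $I+A$ in Part (2) lie in $[1,1+\lambda]$, so the constant 2 in that result is also optimal, unless $\text{NP}=\text{RP}$.

Mann \cite{Ma26} also asked whether approximation is \#P-hard when, in our notation, $\lambda\geq1$. The answer is different for $\lambda>1$ and $\lambda=1$.

\proclaim{(1.6) Theorem}
\roster
\item It is \#P-hard to compute the sign of $\per(I+A)$ for real $n\times n$ matrices $A$ with $\|A\|\leq1+2^{-n}$.
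\item For complex matrices $A$ with $\|A\|\leq1$, one can approximate $\per(I+A)$ within relative error $\epsilon$ in time polynomial in $L$ and $1/\epsilon$, using an oracle from a fixed level of the polynomial hierarchy.
\endroster
\endproclaim

By Toda's theorem $\text{PH}\subset\text{P}^{\#\text{P}}$ \cite{To91}, the problem in Part (2) is not \#P-hard unless the hierarchy collapses.

We do not know whether the oracle can be replaced by randomness. An algorithm doing so would have to detect even directed cycles. Indeed, if $P$ is an irreducible stochastic matrix, then formula (2.1.1) below shows that $\per(I-P)\ne0$ if and only if the digraph of $P$ has a cycle of even length. That problem is in P, but this is a deep theorem \cite{R+99}. We also leave open whether Theorem 1.3 can be derandomized.

\subhead (1.7) Perfect matchings in hypergraphs \endsubhead
Let $H$ be a $d$-partite hypergraph with a given perfect matching $M_0$, and suppose that the vertices of the first part have degree at most $\Delta$. As observed in \cite{Ba19}, the sum $\sum_M t^{|M\setminus M_0|}$ over the perfect matchings $M$ of $H$ equals $\PER(I+A)$ for a tensor with $\|A\|\leq|t|(\Delta-1)$. Hence Theorem 1.2 approximates this sum in polynomial time whenever $|t|(\Delta-1)\leq\lambda$. Here $\Delta$ is part of the input, whereas polynomial time in \cite{Ba19} requires a fixed $\Delta$.

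Section 2 sets up the identities used throughout and proves Theorem 1.3. Theorems 1.2, 1.5 and 1.6 are proved in Sections 3, 4 and 5, which are independent of each other.

\head 2. Proof of Theorem 1.3 \endhead

In this section, $\|A\|\leq1$.

\subhead (2.1) Blocks \endsubhead
An {\it arc} is a tuple $e=(i_1,\ldots,i_d)$ with $a_e\ne0$. Its {\it tail} is $i_1$ and its {\it heads} are $i_2,\ldots,i_d$. A set of arcs is {\it balanced} if each of the $d$ coordinates maps it bijectively onto the same set of vertices. A {\it block} is a minimal non-empty balanced set. For $d=2$, blocks are directed cycles, loops included.

A balanced set describes $d-1$ permutations of its vertex set, and it splits uniquely into blocks, one for each orbit of the group that they generate. Within a block, every vertex can be reached from every other by moving from tails to heads. Therefore, {\it every proper non-empty subset of a block has a head that is not a tail of that subset}.

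For a block $\gamma$, let $w(\gamma)=\prod_{e\in\gamma}a_e$ and $\phi(\gamma)=-w(\gamma)/|w(\gamma)|$. For $S\subset V$ and a function $\chi$ on blocks with $|\chi|\leq1$, let
$$Z_\chi(S)=\sum_\Gamma\prod_{\gamma\in\Gamma}\bigl(-\chi(\gamma)|w(\gamma)|\bigr)\quad\text{and}\quad R_\chi(S,v)=\frac{Z_\chi(S)}{Z_\chi(S\setminus v)},$$
where $\Gamma$ ranges over the families of vertex-disjoint blocks in $S$. We omit the subscript when $\chi=\phi$. Thus $Z(S)$ is the permanent of the restriction of $I+A$ to $S$.

To {\it draw at} a vertex $u$ means to pick an arc $e$ with tail $u$ with probability $|a_e|$, and to pick nothing with the remaining probability. Suppose that we draw once at each vertex of $S$, independently. The blocks contained in the resulting set $f$ of arcs are vertex-disjoint, so expanding the product gives
$$Z_\chi(S)=\EE\prod_{\gamma\subset f}\bigl(1-\chi(\gamma)\bigr).\tag2.1.1$$

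Separating the block that contains $v$ and telescoping, we also get
$$R_\chi(S,v)=1-\sum_\gamma\chi(\gamma)|w(\gamma)|\prod_{j=1}^{m-1}R_\chi(S_j,u_j)^{-1},\tag2.1.2$$
provided $Z_\chi$ does not vanish on proper subsets of $S$. Here $\gamma$ ranges over the blocks in $S$ through $v$, the vertices of $\gamma$ are listed in any order $u_0,\ldots,u_{m-1}$ with $u_0=v$, and $S_j=S\setminus\{u_0,\ldots,u_{j-1}\}$.

\subhead (2.2) Runs \endsubhead
A {\it run from $v$ in $S$} maintains a list of arcs with distinct tails. Initially the list is empty and $v$ is the {\it active} vertex. For a non-empty list, we take the last arc having a head that is not a tail of the list, and the first such head is active. The run repeats the following step.

If there is no active vertex, or it is not in $S$, the run {\it fails}. Otherwise we draw at the active vertex. If nothing is drawn, the run fails, and if an arc is drawn, we append it to the list. If a final segment of the list is now a block, we delete, or {\it pop}, that segment, which is unique by minimality. If this empties the list, the run {\it succeeds}.

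Let $Y_\chi=Y_\chi(S,v)$ be the product of $\chi(\gamma)$ over all popped blocks if the run succeeds, and let $Y_\chi=0$ otherwise.

For $d=2$, a run is the random walk with transition probabilities $|a_{ij}|$, stopped when it dies, leaves $S$ or returns to $v$, and the list is its loop erasure. In that case the next lemma is a form of Viennot's correspondence between walks and heaps of cycles \cite{Vi86}, which is also the basis of \cite{Ma26}. The general procedure is modeled on cycle popping \cite{Wi96} and partial rejection sampling \cite{G+19}.

\proclaim{(2.3) Lemma} We have $Z_\chi(S)=\bigl(1-\EE Y_\chi(S,v)\bigr)Z_\chi(S\setminus v)$. If $\|A\|<1$, then $Z_\chi(S)\ne0$.
\endproclaim

\demo{Proof} Let $\Lambda$ be a non-empty list reached after some step, with set of tails $T$ and active vertex $u\in S$. We claim that the sequences of draws leading from $\Lambda$ back to $\Lambda$ for the first time, with no arc of $\Lambda$ popped, are exactly the successful runs from $u$ in $S\setminus T$.

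In a sequence of either kind, every arc is eventually popped in a block avoiding $T$, so none of its heads lies in $T$. Suppose that the new part of the list is non-empty and does not end in a block. Then it ends in a proper subset of a block popped later, so it has a head that is neither in $T$ nor a tail of the new part. Hence the active vertex is found within the new part, and no final segment reaching into $\Lambda$ is balanced. Thus the presence of $\Lambda$ affects neither the active vertices nor the pops, which proves the claim.

Now let $\gamma$ be the last block popped in a successful run from $v$ in $S$. The rule for the active vertex determines the order $e_0,\ldots,e_{m-1}$ of its arcs, and hence the order $u_0=v,u_1,\ldots,u_{m-1}$ of their tails. Every block in $S$ through $v$ can occur. By the claim, the draws between $e_{j-1}$ and $e_j$ form an arbitrary finite sequence of successful runs from $u_j$ in $S_j$.

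Suppose that $\|A\|<1$. Then $|\EE Y_\chi|\leq\|A\|<1$ for every run, since the first draw must produce an arc. Summing the geometric series, we get
$$\EE Y_\chi(S,v)=\sum_\gamma\chi(\gamma)|w(\gamma)|\prod_{j=1}^{m-1}\bigl(1-\EE Y_\chi(S_j,u_j)\bigr)^{-1}.$$
Both assertions follow from (2.1.2) by induction on $|S|$. If $\|A\|=1$, we apply the identity to $zA$ for $0<z<1$. This multiplies the probability of a successful run with $\ell$ draws by $z^\ell$, and we let $z\to1$ by dominated convergence. \qed
\enddemo

\subhead (2.4) Proof of Theorem 1.3 \endsubhead
Let $\eta=1-\lambda$ and $X_i=1-Y(\{1,\ldots,i\},i)$. Then $Z(V)=\prod_{i=1}^n\EE X_i$ and $|\EE X_i|\geq\eta$. Since $|Y|\leq1$, we have $|X_i|^2\leq2\Re X_i$, and so
$$\EE|X_i|^2\ \leq\ \frac2\eta\,|\EE X_i|^2.$$
For each $i$, we average $N=\lceil32n/(\epsilon^2\eta)\rceil$ independent copies of $X_i$. The product $\widehat Z$ of these averages is an unbiased estimator of $Z(V)$, and
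$$\EE\bigl|\widehat Z/Z(V)-1\bigr|^2\ \leq\ \Bigl(1+\frac2{N\eta}\Bigr)^n-1\ \leq\ \frac{\epsilon^2}8.$$
Thus the relative error exceeds $\epsilon$ with probability at most $1/8$.

Each draw ends the run with probability at least $\eta$, so the expected total number of draws is at most $nN/\eta$. We abort after $16$ times that many, which happens with probability at most $1/16$. Each step takes polynomial time. Since there are polynomially many draws, it suffices to compute the probabilities and phases with polynomially many bits. \qed

\head 3. Proof of Theorem 1.2 \endhead

For $c\in{\Bbb C}$, let $|c|_1=|\Re c|+|\Im c|$, so that $|cc'|_1\leq|c|_1|c'|_1$. We begin with the lemma that thins out a weighted family of sets, cf\. \cite{L+21}.

\proclaim{(3.1) Lemma} Let $G_1,\ldots,G_r$ be subsets of a finite set $W$, each of size at most $s$. Let $c_1,\ldots,c_r\in{\Bbb C}$ satisfy $\sum_i|c_i|_1\leq1$ and let $0<\delta<1$. In time polynomial in the input size, $|W|$, $2^s$ and $1/\delta$, one can compute $c_1^\ast,\ldots,c_r^\ast$ such that $\sum_i|c_i^\ast|_1\leq\sum_i|c_i|_1$, only $O(16^s|W|^2\delta^{-2})$ of the $c_i^\ast$ are non-zero, and
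$$\Bigl|\sum_{i:\ G_i\cap T=\emptyset}(c_i-c_i^\ast)\Bigr|\ \leq\ \delta\quad\text{for all}\quad T\subset W\quad\text{with}\quad|T|\leq s.$$
The real and imaginary parts of the $c_i^\ast$ are binary fractions with $O(s+\ln(|W|/\delta))$ digits.
\endproclaim

\demo{Proof} Let $\theta=\delta4^{-s-1}$. By \cite{A+92}, one can construct, in time polynomial in $|W|/\theta$, a list $\Cal U$ of $O(|W|^2\theta^{-2})$ subsets of $W$ such that a uniformly random $U\in\Cal U$ satisfies $|\EE(-1)^{|U\cap X|}|\leq\theta$ for every non-empty $X\subset W$.

For disjoint $G$ and $T$, the Fourier expansion shows that the probability that $G\subset U$ and $T\cap U=\emptyset$ is within $\theta$ of $2^{-|G|-|T|}$. For intersecting $G$ and $T$, that probability is 0. Hence, for $|G|,|T|\leq s$,
$$\Bigl|{\bold 1}_{G\cap T=\emptyset}-\EE\bigl(2^{|G|}{\bold 1}_{G\subset U}\cdot2^{|T|}{\bold 1}_{T\cap U=\emptyset}\bigr)\Bigr|\ \leq\ \frac\delta4.\tag3.1.1$$

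Consider the linear forms $x\longmapsto\sum_{i:\,G_i\subset U}2^{|G_i|}x_i$ on ${\Bbb R}^r$, one for each $U\in\Cal U$. By linear programming, we minimize $\sum_i|x_i|$ over the vectors on which all these forms take the same values as on $\Re c$. A basic optimal solution has at most $|\Cal U|$ non-zero coordinates. We take it as $\Re c^\ast$ and define $\Im c^\ast$ in the same way.

By (3.1.1), the error for each $T$ is at most $(\delta/4)\sum_i|c_i-c_i^\ast|\leq\delta/2$. Finally, we round the real and imaginary parts towards 0, to multiples of $2^{-b}\leq\delta/(4|\Cal U|)$. This adds at most $\delta/2$ to the error. \qed
\enddemo

\subhead (3.2) An algebra of disjointness conditions \endsubhead
Let $\Omega=V\times\{0,1,\ldots,d\}$ and $\Omega_0=V\times\{0\}$. We consider the associative algebra with a basis of symbols $[F,C]$, where $F,C\subset\Omega$, and with the product
$$[F,C]\,[F',C']=\cases[F\cup F',\ C\cup C']&\text{if\ }C\cap F'=\emptyset,\\0&\text{otherwise.}\endcases$$
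Its unit is $1=[\emptyset,\emptyset]$. It acts from the right on formal linear combinations of {\it states} $P\subset\Omega$: we let $P[F,C]$ be the state $P\cup C$ if $P\cap F=\emptyset$, and 0 otherwise. We also define a linear map $X\longmapsto\overline X$ by
$$\overline{[F,C]}=[F\cap\Omega_0,\ \emptyset].$$

For an arc $e=(i_1,\ldots,i_d)$ and a vertex $i$, let
$$K_e=\bigl\{(i_1,0),(i_1,1),(i_2,2),\ldots,(i_d,d)\bigr\}\quad\text{and}\quad J_i=1-\bigl[\{(i,1)\},\emptyset\bigr].$$
Informally, layer 0 of a state records the vertices deleted so far in the recursion (2.1.2). Layers $1,\ldots,d$ record the coordinates used by the block under construction, and the bar forgets them when that block is complete.

Let $\kappa=3^{1-d}/4$. For a family $X=(X_u)_{u\in V}$ of power series in $z$ over our algebra, we define
$$\aligned\Theta_u(X)&=\kappa z\sum_{e=(u,i_2,\ldots,i_d)}a_e\,[K_e,K_e]\,(J_{i_2}+X_{i_2})\cdots(J_{i_d}+X_{i_d}),\\ \Phi_u(X)&=\Theta_u(X)-\overline{\Theta_u(X)}\,X_u.\endaligned\tag3.2.1$$
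Each coefficient of $\Phi(X)$ depends only on lower coefficients of $X$. Hence $\Phi$ has a unique fixed point $D$, and $k$ iterations of $\Phi$ starting from 0 give $D$ modulo $z^{k+1}$. Writing $\Theta_u=\Theta_u(D)$, we have
$$D_u=\bigl(1+\overline{\Theta_u}\bigr)^{-1}\Theta_u.$$

\proclaim{(3.3) Lemma} Replacing every symbol in $D_v$ by the number $1$ gives the power series $1-R(V,v)^{-1}$, where $R$ is computed for the tensor $\kappa zA$.
\endproclaim

\demo{Proof} For a state $P$, let $P_0=P\cap\Omega_0$ and $S=\{i:(i,0)\notin P\}$. The element $\overline{\Theta_u}$ multiplies $P$ by a scalar series $\rho(S,u)$, namely the sum of the coefficients of all states in $P_0\Theta_u$. We show that $1+\rho(S,u)=R(S,u)$ for $u\in S$.

We expand $P_0\Theta_u$ from left to right by (3.2.1). The expansion selects arcs one at a time, and the current state is the union of $P_0$ and the sets $K_e$ of the selected arcs. The factor $[K_e,K_e]$ admits $e$ only if its tail is in $S$ and it differs in every coordinate from every arc selected earlier. Consider the factor $J_i+D_i$ of a head $i$.

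If $i$ is the tail of a selected arc, then $J_i$ acts as the identity and $D_i$ acts as 0. Otherwise $J_i$ acts as 0. In that case $D_i$ acts as 0 if $i\notin S$. If $i\in S$, then $D_i$ multiplies by $(1+\rho(S',i))^{-1}$, where $S'$ is $S$ without the tails selected so far, and goes on to select an arc with tail $i$.

Thus the expansion is a depth-first search from $u$. A set of arcs survives it exactly when its tails lie in $S$ and are reachable from $u$, each coordinate is injective on it, and each head is a tail. These sets are the blocks in $S$ through $u$, and each arises once. Listing the vertices of each block in the order of selection, we get
$$\rho(S,u)=\sum_\gamma(\kappa z)^m w(\gamma)\prod_{j=1}^{m-1}\bigl(1+\rho(S_j,u_j)\bigr)^{-1}.$$
By (2.1.2) and induction on $|S|$, we have $1+\rho=R$. Finally, we apply $D_v$ to the empty state, which no symbol annihilates. The coefficients of the result add up to $\rho(V,v)/(1+\rho(V,v))$, as required. \qed
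\enddemo

\subhead (3.4) Propagation of errors \endsubhead
We fix $k$ and work modulo $z^{k+1}$. Let $X=\sum_{j=1}^kz^jX^{(j)}$, and let $|X|_1$ be the sum of $|c|_1$ over all its scalar coefficients $c$. We call $X$ {\it admissible} if $|X|_1\leq1$ and every symbol $[F,C]$ in $X^{(j)}$ has $|F|,|C|\leq2dj$.

If all $X_u$ are admissible, then so are all $\Phi_u(X)$. Indeed, $|\cdot|_1$ is submultiplicative and is not increased by the bar, and
$$|\Theta_u(X)|_1\ \leq\ \kappa\cdot2\cdot3^{d-1}=\frac12.$$
Moreover, the factor $z$ in (3.2.1) comes with the $d+1$ elements of $K_e$ and at most $d-1$ elements from the $J_i$.

For $P,Q\subset\Omega$, let $\langle P,X^{(j)},Q\rangle$ be the sum of the coefficients in $X^{(j)}$ of the symbols $[F,C]$ with $F\cap P=C\cap Q=\emptyset$. We measure errors in the seminorm
$$N(X)=\sum_{j=1}^k\ \max_{|P|,|Q|\leq2d(k-j)}\bigl|\langle P,X^{(j)},Q\rangle\bigr|.$$
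Since $\langle P,\overline{X^{(j)}},Q\rangle=\langle P\cap\Omega_0,X^{(j)},\emptyset\rangle$, we have $N(\overline X)\leq N(X)$. Next, for symbols $\alpha=[F',C']$ and $\beta=[F'',C'']$, the number $\langle P,\alpha X^{(j)}\beta,Q\rangle$ is either 0 or $\langle P\cup C',X^{(j)},Q\cup F''\rangle$. Therefore,
$$N(z^i\alpha X\beta)\leq N(X)\quad\text{provided}\quad|C'|,|F''|\leq2di.\tag3.4.1$$

Let $X$ and $X'$ be admissible families with $N(X_u-X'_u)\leq\sigma$ for all $u$. We change the $d-1$ factors in (3.2.1) one at a time, expand the other factors into symbols, and use (3.4.1). This gives
$$N\bigl(\Theta_u(X)-\Theta_u(X')\bigr)\ \leq\ 2\kappa(d-1)3^{d-2}\sigma=\frac{(d-1)\sigma}6,$$
and then, in the same way,
$$N\bigl(\Phi_u(X)-\Phi_u(X')\bigr)\ \leq\ 2\cdot\frac{(d-1)\sigma}6+\frac\sigma2\ \leq\ d\sigma.\tag3.4.2$$

\subhead (3.5) Proof of Theorem 1.2 \endsubhead
Since $Z(V)=\prod_{i=1}^nR(\{1,\ldots,i\},i)$, it suffices to approximate the inverse of each factor within relative error $\epsilon/(5n)$. Restricting the tensor, we need only treat $R(V,v)^{-1}$.

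Let $g(z)=\sum_jg_jz^j$ be $R(V,v)^{-1}$ computed for $zA$. By Lemma 2.3, for $0<z\leq1$ we have $g(z)=\sum_{m\geq0}\bigl(\EE(z^\ell Y)\bigr)^m$, where $\ell$ is the number of draws in the run. So $|g_j|$ is at most the probability that, when runs are repeated until the first failure, some run succeeds at the $j$-th draw overall. Hence $|g_j|\leq\lambda^j$. Also $g_0=1$ and $|g(1)|\geq1/2$. We choose $k=O_\lambda(\ln(2n/\epsilon))$ and $\delta$ such that
$$\frac{\lambda^{k+1}}{1-\lambda}\leq\frac\epsilon{20n}\quad\text{and}\quad\delta=\frac\epsilon{20nk}\Bigl(\frac\kappa d\Bigr)^k.$$

Starting with $X=0$, we repeat the following round $k$ times. We replace $X$ by $\Phi(X)$ and then apply Lemma 3.1 to each $X_u^{(j)}$. Here $W$ is the disjoint union of two copies of $\Omega$, the symbol $[F,C]$ is read as the subset $F\sqcup C$ of $W$, and $s=4dk$.

Applying the lemma preserves admissibility and changes $X_u$ by at most $k\delta$ in the seminorm $N$. By (3.4.2), at the end we have
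$$N(X_v-D_v)\ \leq\ k\delta\left(1+d+\ldots+d^{k-1}\right)\ \leq\ k\delta d^k.$$
By Lemma 3.3, $\langle\emptyset,D_v^{(j)},\emptyset\rangle=-\kappa^jg_j$ for $j\geq1$. Therefore,
$$1-\sum_{j=1}^k\kappa^{-j}\langle\emptyset,X_v^{(j)},\emptyset\rangle$$
differs from $g(1)$ by at most $\epsilon/(10n)\leq|g(1)|\,\epsilon/(5n)$.

Both $2^s$ and $1/\delta$ are $(n/\epsilon)^{O_{d,\lambda}(1)}$. So, after every round, each $X_u$ has polynomially many terms, with coefficients of logarithmic bit size. Computing $\Phi_u(X)$ involves at most $n^{d-1}$ arcs and products of at most $d$ such series. The bound on the running time follows. \qed

\head 4. Proof of Theorem 1.5 \endhead

\subhead (4.1) Proof of Part (1) \endsubhead
If some $b_{ii}=0$, then $\per B=0$. Otherwise, we order the indices so that $0<b_{11}\leq\ldots\leq b_{nn}$ and write $B=\operatorname{diag}(b_{ii})(I+A)$, where $\|A\|\leq1$. We use the estimator of Section 2.4. There the gap $\eta$ served two purposes: it bounded $|\EE X_i|$ from below, and it bounded the length of a run. We establish both bounds without a gap.

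The matrix $B$ is positive semidefinite. The permanent of such a matrix is at least the product of the permanents of two complementary principal submatrices \cite{Li66}. Hence $Z(S)\geq Z(S\setminus v)\geq1$, and Lemma 2.3 gives $\EE X_i\geq1$.

Next, consider the run from $i$ in $\{1,\ldots,i\}$ and let $u<i$. The expected number of draws at $u$ is the total probability of the walks from $i$ to $u$ in $\{1,\ldots,i\}$ that do not revisit $i$. Since $b_{jj}|a_{jk}|=b_{kk}|a_{kj}|$, the probability of such a walk is $b_{uu}/b_{ii}\leq1$ times that of its reversal. The reversals are walks from $u$ stopped on first reaching $i$, so their probabilities add up to at most 1. Thus a run makes at most $n$ draws in expectation.

The argument of Section 2.4 now applies with $N=\lceil32n/\epsilon^2\rceil$, and uses $O(n^3\epsilon^{-2})$ draws in total. \qed

\subhead (4.2) Proof of Part (2) \endsubhead
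We reduce from 3-colorability. As in \cite{Me23}, we use repeated rows to make an integral for the permanent concentrate. Implied constants depend only on $\lambda$.

Given a graph, let $N$ be the total number of its vertices and edges, which we may assume large. We index the coordinates of $y\in{\Bbb C}^N$ by the vertices and edges, and define a positive semidefinite integer matrix $W$ by
$$y^\ast Wy=\sum_{e=\{u,v\}}|y_u+y_v+y_e|^2.$$
Then $\|W\|\leq3N$. We fix rational $\mu>1$ and $c>0$ with $3c\mu<1$ and $\mu/(1-3c\mu)\leq\lambda$, and let $K=(\mu^{-1}I+cW/N)^{-1}$. The matrix $K$ is positive definite, and $\|K\|\leq\lambda$ by the Neumann series. Let $m=N^5$, and let $A$ be obtained by replacing each entry $k_{ij}$ of $K$ by the $m\times m$ matrix filled with $k_{ij}/m$. Then $A$ is real, positive semidefinite and satisfies $\|A\|\leq\lambda$.

By Wick's formula, a centered circular complex Gaussian vector $x$ with covariance matrix $C$ satisfies $\EE\prod_i|x_i|^2=\per C$. Summing over the principal submatrices of $A$, we get
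$$\per(I+A)=\frac{m^N}{\pi^N\det K}\int_{{\Bbb C}^N}\prod_{i=1}^N\bigl(1+|y_i|^2\bigr)^me^{-my^\ast K^{-1}y}\,dy.$$
Let $t_0=\mu-1>0$ and
$$h(t)=\frac{t-t_0}\mu-\ln\frac{1+t}\mu,\qquad\Psi(y)=\sum_{i=1}^Nh\bigl(|y_i|^2\bigr)+\frac cN\,y^\ast Wy.$$
The function $h$ is convex, with $h(t_0)=h'(t_0)=0$ and $h''(t_0)>0$. We have
$$\per(I+A)=\frac{m^N\bigl(\mu e^{-t_0/\mu}\bigr)^{mN}}{\pi^N\det K}\,\Cal I,\quad\text{where}\quad\Cal I=\int_{{\Bbb C}^N}e^{-m\Psi(y)}\,dy,$$
and the factor before $\Cal I$ is easy to approximate.

Suppose that the graph is 3-colorable. We represent the colors by $\sqrt{t_0}$ times the cube roots of unity, and give each edge the color missing at its ends. This is a zero of $\Psi$. On the polydisc of radius $1/m$ around it, $\Psi=O(N/m^2)$. Hence $\Cal I\geq e^{-O(N\ln N)}$.

Conversely, suppose that $\Psi(y)\leq\delta^2N^{-3}$ for some $y$, where $\delta>0$ is a small constant. Then $|y_i|^2=t_0+O(\delta/N)$ for all $i$, and $|y_u+y_v+y_e|=O(\delta/N)$ for all edges. So for adjacent $u$ and $v$, the angle between $y_u$ and $y_v$ is $2\pi/3+O(\delta/N)$. By the pigeonhole principle, we can cut the plane into three sectors of angle $2\pi/3$ whose boundary rays make an angle of at least $\pi/(3N)$ with every $y_u$. If $\delta$ is small enough, adjacent vertices fall into different sectors, which gives a 3-coloring.

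Thus, if the graph is not 3-colorable, then $\Psi\geq\delta^2N^{-3}$ everywhere and
$$\Cal I\ \leq\ e^{-(m-1)\delta^2N^{-3}}\int_{{\Bbb C}^N}e^{-\Psi(y)}\,dy\ \leq\ e^{-\delta^2N^2+O(N)}.$$
An approximation within a factor of 2 distinguishes the two cases. \qed

\head 5. Proof of Theorem 1.6 \endhead

In this section $d=2$, so blocks are cycles.

\subhead (5.1) Proof of Part (1) \endsubhead
We use binary search, as in \cite{Aa11}. Computing the permanent of an $m\times m$ zero-one matrix $B$ is \#P-hard \cite{Va79}, and $\per B$ is the coefficient of $x^m$ in $\per(I+xB)$. By interpolation and telescoping, it suffices to compute exactly the ratios $\rho=Z(S\setminus u)/Z(S)$ for the matrix $xB$, where $0<x\leq1/(4m)$ is rational. By Lemma 2.3, we have $Z(S)>0$ and $0<\rho<2$.

Let $n=|S|+2$, $\tau=2^{-n-2}$ and $0\leq t\leq2$. We obtain $A$ from the restriction of $xB$ to $S$ by adding two vertices $v,v'$ and four non-zero entries
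$$a_{uv}=\frac12,\quad a_{vu}=2\tau,\quad a_{vv'}=-(1+\tau t),\quad a_{v'v}=1.$$
Then $\|A\|\leq1+2^{-n}$. The only new cycles are $(v,v')$ and $(v,u)$, so
$$\per(I+A)=Z(S)-(1+\tau t)Z(S)+\tau Z(S\setminus u)=\tau Z(S)(\rho-t).$$
The sign compares $\rho$ with $t$. Since $\rho$ is rational of polynomial bit size, binary search and continued fractions recover it in polynomial time. \qed

\medskip
We turn to Part (2). The permanent is either 0 or at least $2^{-L^{O(1)}}$ in absolute value. Hence an exponentially small perturbation of $A$ is harmless: we output 0 if the approximation obtained is less than a quarter of that bound. We may therefore assume that
$$\|A\|<1\quad\text{and}\quad a_{ij}=p_{ij}\omega_{ij},$$
where the $p_{ij}$ are positive rationals and the $\omega_{ij}$ are rational points of the unit circle. Let $P=(p_{ij})$ and $r_v=\Re R(V,v)>0$.

The difficulty is that $R(V,v)$ can be exponentially small and runs can be exponentially long. The next two lemmas show that when $r_v$ is small, a run from $v$ rarely sees any difference between the permanent and a certain determinant.

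\proclaim{(5.2) Lemma} The probability that the run from $v$ in $V$ fails or pops a cycle $\gamma$ with $\Re\phi(\gamma)\leq0$ is at most $n^2r_v$.
\endproclaim

\demo{Proof} Let $\chi(\gamma)=1-n^{-2}$ if $\Re\phi(\gamma)\leq0$, and let $\chi(\gamma)=1$ otherwise. By Lemma 2.3, the probability in question is at most $n^2R_\chi(V,v)$. So it suffices to prove that $\Re R(S,v)\geq R_\chi(S,v)$, which we do by induction on $|S|$.

For a cycle $\gamma$ in (2.1.2), let $\rho_j=R_\chi(S_j,u_j)/R(S_j,u_j)$ and $\zeta=\phi(\gamma)\rho_1\cdots\rho_{m-1}$. Since the $R_\chi$ are positive, we need only check that $\Re\zeta\leq\chi(\gamma)$. By induction, $\Re(1/\rho_j)\geq1$, that is, $|\rho_j|\leq\cos\arg\rho_j$. Hence $|\zeta|\leq1$. If $\Re\phi(\gamma)\leq0$, then one of the $m\leq n$ numbers $\zeta,\rho_1,\ldots,\rho_{m-1}$ has argument at least $\pi/(2n)$ in absolute value. Whichever it is, $\Re\zeta\leq\cos(\pi/(2n))\leq1-n^{-2}$. \qed
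\enddemo

Given signs $s_{ij}=\pm1$, let $\psi(\gamma)=\prod_{(i,j)\in\gamma}s_{ij}\omega_{ij}$, so that $\psi(\gamma)=\pm\phi(\gamma)$. We call $\gamma$ {\it bad} if $\psi(\gamma)=-\phi(\gamma)$. Let $\beta_v$ be the probability that the run from $v$ in $V$ fails or pops a bad cycle.

\proclaim{(5.3) Lemma} One can compute, in polynomial time, signs $s_{ij}$ such that $\beta_v\leq9n^6r_v$ for all $v$.
\endproclaim

\demo{Proof} Let $q$ be the positive vector with $q_j=1+\sum_iq_ip_{ij}$, and let $F_{ij}=q_ip_{ij}$. We choose a spanning tree of maximum weight among the arcs, with weights $F_{ij}$ and directions ignored. Conjugating $A$ by a diagonal unitary matrix does not change the weights of cycles, so we may assume that $\omega_{ij}=1$ on the arcs of the tree. We choose $s_{ij}$ so that $\Re(s_{ij}\omega_{ij})\geq0$.

Fix $v$ and let $Y=Y(V,v)$. We define $h\in{\Bbb C}^n$ by $h_v=1$ and $h_i=\sum_jp_{ij}\omega_{ij}^2h_j$ for $i\ne v$. On a successful run, $Y^2$ is the product of $\omega_{ij}^2$ over the arcs drawn, so $\sum_jp_{vj}\omega_{vj}^2h_j=\EE Y^2$. Expanding the squares and using $\sum_jF_{ij}\leq q_i$ and $\sum_iF_{ij}\leq q_j$, we get
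$$\sum_{i,j}F_{ij}\bigl|h_i-\omega_{ij}^2h_j\bigr|^2\ \leq\ 2q_v\,\Re\,\EE(1-Y^2)\ \leq\ 8q_vr_v.$$
The last step holds because $\Re(1-Y^2)\leq4\Re(1-Y)$ when $|Y|\in\{0,1\}$.

We call an arc {\it heavy} if $F_{ij}\geq8n^4q_vr_v$. On heavy arcs, $|h_i-\omega_{ij}^2h_j|\leq n^{-2}$. Since the tree has maximum weight, a vertex $i$ connected to $v$ by heavy arcs is connected to it by heavy arcs of the tree, so $|h_i-1|\leq(n-1)n^{-2}$. Hence a heavy arc between such vertices has $|1-\omega_{ij}^2|\leq2/n$, and so $|\arg(s_{ij}\omega_{ij})|\leq\pi/(2n)$. Therefore, if the run uses only heavy arcs, then every popped cycle has $\Re\psi\geq0$, and every bad popped cycle has $\Re\phi\leq0$.

The expected numbers $x_i$ of draws at the vertices $i$ form the least non-negative solution of $x_v=1$ and $x_j=\sum_ix_ip_{ij}$ for $j\ne v$. Since $q/q_v$ is a supersolution, $x_i\leq q_i/q_v$. So the run uses the arc $(i,j)$ with probability at most $F_{ij}/q_v$, and it uses some arc that is not heavy with probability at most $8n^6r_v$. Lemma 5.2 completes the proof. \qed
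\enddemo

\subhead (5.4) Counting with an oracle \endsubhead
Below, ``computable'' means computable within error $\delta$ in time polynomial in $L$, $1/\epsilon$ and $1/\delta$, with an oracle from a fixed level of the polynomial hierarchy. Stockmeyer \cite{St85} proved that every function in \#P can be approximated within relative error $\delta$ in time polynomial in the input size and $1/\delta$, with a $\Sigma_2^p$ oracle. His theorem holds relative to any oracle.

We use the following consequence. {\it If complex numbers $x_\alpha$, indexed by strings of polynomial length, are computable within relative error $\delta$, then $\sum_\alpha x_\alpha$ is computable within additive error $\delta\sum_\alpha|x_\alpha|$.} To see this, we write the approximations of the $x_\alpha$ as binary fractions with a common denominator, and sum the positive and negative parts of their real and imaginary parts separately.

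\subhead (5.5) Proof of Part (2) \endsubhead
We fix the signs of Lemma 5.3. If $\chi$ is 0 on bad cycles and 1 on the others, then $\beta_v=Z_\chi(V)/Z_\chi(V\setminus v)$. By (2.1.1), this is a ratio of two sums of non-negative terms. So we can compute rationals $\mu_v$ with
$$6n\beta_v\ \leq\ \mu_v\ \leq\ 12n\beta_v.$$
Let $M=\operatorname{diag}(\mu_v)$. We compute $\per(I+tM+A)$ at $t=1$ and then move $t$ close to 0.

For any $\chi$, we define $Z_\chi(S;t)$ and $R_\chi(S,v;t)$ as in Section 2.1, with an extra factor $1+t\mu_i$ for each vertex $i\in S$ not covered by $\Gamma$. For $\chi=\phi$, $\psi$ and $1$, the value $Z_\chi(S;t)$ is, respectively,
$$\per(I+tM+A)_S,\quad\det\bigl(I+tM-(s_{ij}a_{ij})\bigr)_S\quad\text{and}\quad\det(I+tM-P)_S,$$
where the subscript denotes a principal submatrix. For $t\geq0$, we divide the $i$-th row by $1+t\mu_i$ and apply Lemma 2.3. This gives
$$R_\chi(S,v;t)=1+t\mu_v-\EE\bigl(\xi\,Y_\chi(V,v)\bigr).\tag5.5.1$$
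Here $\xi=0$ if the run leaves $S$, and otherwise $\xi\in(0,1]$ is the product of $(1+t\mu_i)^{-1}$ over the tails $i$ of all arcs drawn after the first. In particular,
$$|R_\chi(S,v;t)|\ \geq\ R_1(S,v;t)\ >\ t\mu_v.\tag5.5.2$$

{\it Step 1: $Z(S;1)$ is computable within relative error $\delta$, for every $S$.} A cycle has the same weight in $Z$ and $Z_\psi$ unless it is bad, in which case the weights are $w(\gamma)$ and $-w(\gamma)$. Hence
$$\frac{Z(S;1)}{Z_\psi(S;1)}=\sum_\Gamma\frac{Z_\psi(S\setminus\Gamma;1)}{Z_\psi(S;1)}\prod_{\gamma\in\Gamma}2w(\gamma),\tag5.5.3$$
where $\Gamma$ ranges over the families of disjoint bad cycles in $S$, and $S\setminus\Gamma$ is the set of uncovered vertices.

Let $\chi$ be $-1$ on bad cycles and 1 on the others. By (5.5.2), the absolute values of the terms in (5.5.3) add up to at most
$$\sum_\Gamma\frac{Z_1(S\setminus\Gamma;1)}{Z_1(S;1)}\prod_{\gamma\in\Gamma}2|w(\gamma)|=\frac{Z_\chi(S;1)}{Z_1(S;1)}\ \leq\ \prod_{v\in S}\Bigl(1+\frac{2\beta_v}{\mu_v}\Bigr)\ \leq\ e^{1/3}<\frac32.$$
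For the first inequality, we telescope and use $0\leq R_\chi-R_1\leq2\beta_v$, which follows from (5.5.1). The empty family contributes 1, so the sum in (5.5.3) is at least $1/2$ in absolute value. Its terms are given by determinants, and Section 5.4 applies.

{\it Step 2: it suffices to approximate $Z(V;t_0)$ for $t_0=\epsilon/(10^4n^8)$.} We have
$$\frac d{dt}\ln Z(V;t)=\sum_v\frac{\mu_v}{R(V,v;t)}.\tag5.5.4$$
For $|Y|\leq1$ and $0\leq\xi\leq1$, we have $\Re(1-\xi Y)\geq\Re(1-Y)/2$. So (5.5.1) gives $|R(V,v;t)|\geq r_v/2$ for $t\geq0$. By Lemma 5.3, $\mu_v\leq108n^7r_v$. Hence (5.5.4) is at most $216n^8$ in absolute value, and $\ln Z(V;t)$ changes by less than $\epsilon/40$ on $[0,t_0]$.

{\it Step 3: passing from $t=1$ to $t=t_0$.} We put $t=1-x$ and expand the right-hand side of (5.5.4) as $\sum_{k\geq0}c_kx^k$. We claim that $|c_k|\leq n$, and that $c_k$ is computable within additive error $\delta$ for polynomially bounded $k$. Given the claim,
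$$Z(V;t_0)=Z(V;1)\exp\Bigl\{-\sum_{k\geq0}c_k\frac{(1-t_0)^{k+1}}{k+1}\Bigr\},$$
and $O\bigl(t_0^{-1}\ln(n/(\epsilon t_0))\bigr)$ terms of the series suffice, which proves the theorem.

To prove the claim, we write
$$R(S,v;1-x)^{-1}=G(S,v)+H(S,v),$$
where $G(S,v)=R(S,v;1)^{-1}$ and $H(S,v)$ is a power series in $x$ with no constant term. The recursion (2.1.2) holds for $R(S,v;t)$ with the leading 1 replaced by $1+t\mu_v$. Subtracting its instances at $t=1$ and $t=1-x$, we obtain
$$H=G\,\Bigl(x\mu_v-\sum_\gamma w(\gamma)\Bigl(\prod_{j=1}^{m-1}(G_j+H_j)-\prod_{j=1}^{m-1}G_j\Bigr)\Bigr)(G+H).\tag5.5.5$$
Here $G,H$ are taken at $(S,v)$, and $G_j,H_j$ at $(S_j,u_j)$. We multiply out, cancel the term $\prod_jG_j$, and substitute (5.5.5) into itself repeatedly.

A resulting term of degree $k$ in $x$ needs at most $k|S|$ substitutions. Indeed, the middle factor contributes some degree $k'\geq1$ and involves only smaller sets. By induction, the number of substitutions is at most $1+k'(|S|-1)+(k-k')|S|\leq k|S|$. Hence $c_k$ is a sum of terms indexed by strings of polynomial length. Up to sign, each term is a product of polynomially many numbers $a_{ij}$, $\mu_i$ and $G(S,u)$, so it is computable within relative error $\delta$ by Step 1.

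It remains to bound the sum of the absolute values of these terms. The same expansion applies to $Z_1$, with $-w(\gamma)$ replaced by $|w(\gamma)|$ and $G$ replaced by $R_1(S,v;1)^{-1}$. All its terms are non-negative, and by (5.5.2) they dominate ours term by term. By Cramer's rule, their sum is the coefficient of $x^k$ in
$$\operatorname{tr}\bigl((I+M-P-xM)^{-1}M\bigr).$$
That coefficient is $\operatorname{tr}Q^{k+1}$, where $Q=(I+M-P)^{-1}M$. The matrix $(I+M-P)^{-1}$ is non-negative and $(I+M-P){\bold 1}\geq M{\bold 1}$, so $Q$ is non-negative with row sums at most 1. Hence $\operatorname{tr}Q^{k+1}\leq n$, and the claim follows from Section 5.4. The uses of Section 5.4 are nested only two deep, so a fixed level of the hierarchy suffices. \qed

\Refs
\widestnumber\key{AAAAA}

\ref\key{Aa11} \by S. Aaronson \paper A linear-optical proof that the permanent is \#P-hard \jour Proceedings of the Royal Society A \vol 467 \yr 2011 \pages 3393--3405 \endref

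\ref\key{A+92} \by N. Alon, O. Goldreich, J. H\aa stad and R. Peralta \paper Simple constructions of almost $k$-wise independent random variables \jour Random Structures \& Algorithms \vol 3 \yr 1992 \pages 289--304 \endref

\ref\key{Ba16} \by A. Barvinok \book Combinatorics and Complexity of Partition Functions \publ Springer \publaddr Cham \yr 2016 \endref

\ref\key{Ba19} \by A. Barvinok \paper Computing permanents of complex diagonally dominant matrices and tensors \jour Israel Journal of Mathematics \vol 232 \yr 2019 \pages 931--945 \endref

\ref\key{Ba20} \by A. Barvinok \paper A remark on approximating permanents of positive definite matrices \paperinfo preprint {\tt arXiv:2005.06344} \yr 2020 \endref

\ref\key{G+19} \by H. Guo, M. Jerrum and J. Liu \paper Uniform sampling through the Lov\'asz local lemma \jour Journal of the ACM \vol 66 \yr 2019 \endref

\ref\key{Li66} \by E.H. Lieb \paper Proofs of some conjectures on permanents \jour Journal of Mathematics and Mechanics \vol 16 \yr 1966 \pages 127--134 \endref

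\ref\key{L+21} \by D. Lokshtanov, S. Saurabh and M. Zehavi \paper Efficient computation of representative weight functions with applications to parameterized counting \inbook Proceedings of the ACM-SIAM Symposium on Discrete Algorithms \yr 2021 \endref

\ref\key{Ma26} \by R.L. Mann \paper Fast algorithms for permanents of permutationally-dominant matrices \paperinfo preprint {\tt arXiv:2611.33485} \yr 2026 \endref

\ref\key{Me23} \by A. Meiburg \paper Inapproximability of positive semidefinite permanents and quantum state tomography \jour Algorithmica \vol 85 \yr 2023 \endref

\ref\key{PR17} \by V. Patel and G. Regts \paper Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials \jour SIAM Journal on Computing \vol 46 \yr 2017 \pages 1893--1919 \endref

\ref\key{R+99} \by N. Robertson, P.D. Seymour and R. Thomas \paper Permanents, Pfaffian orientations, and even directed circuits \jour Annals of Mathematics \vol 150 \yr 1999 \pages 929--975 \endref

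\ref\key{St85} \by L. Stockmeyer \paper On approximation algorithms for \#P \jour SIAM Journal on Computing \vol 14 \yr 1985 \pages 849--861 \endref

\ref\key{To91} \by S. Toda \paper PP is as hard as the polynomial-time hierarchy \jour SIAM Journal on Computing \vol 20 \yr 1991 \pages 865--877 \endref

\ref\key{Va79} \by L.G. Valiant \paper The complexity of computing the permanent \jour Theoretical Computer Science \vol 8 \yr 1979 \pages 189--201 \endref

\ref\key{Vi86} \by G.X. Viennot \paper Heaps of pieces, I: basic definitions and combinatorial lemmas \inbook Combinatoire \'Enum\'erative, Lecture Notes in Mathematics 1234 \publ Springer \yr 1986 \pages 321--350 \endref

\ref\key{Wi96} \by D.B. Wilson \paper Generating random spanning trees more quickly than the cover time \inbook Proceedings of the 28th ACM Symposium on Theory of Computing \yr 1996 \pages 296--303 \endref

\ref\key{Yi26} \by Z. Yi \paper Diffuse Gaussian truncation for deterministic approximate counting \paperinfo preprint {\tt arXiv:2609.04079} \yr 2026 \endref

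\ref\key{YZ26} \by Y. Yin and X. Zhang \paper Deterministic approximate counting beyond bounded degree \paperinfo preprint {\tt arXiv:2611.41741} \yr 2026 \endref

\endRefs
\enddocument
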